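# A short proof of the Chen–Zhu non-abelian Hodge theorem in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Zhu proved that the stack of flat $G$-bundles on a smooth projective curve in characteristic $p$ is a twisted form of the stack of $G$-Higgs bundles on the Frobenius twist of the curve. The hard step is to find a torsor with connection, under the regular centralizer, whose $p$-curvature is a prescribed section $\tau$. Their proof analyses the regular centralizer over the function field of the curve. We show that this analysis is unnecessary. A short computation shows that the set of scalars $t$ for which $t\tau$ is a $p$-curvature is open. This set contains $0$ and is closed under addition, so it contains $1$. The argument works for every smooth commutative affine group scheme, and we use it to give a complete proof of the theorem.

## 1. Introduction

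### 1.1. The theorem

Let $k$ be an algebraically closed field of characteristic $p>0$. Let $C$ be a smooth connected projective curve over $k$, of any genus, and let $C'$ be its Frobenius twist. Write $\omega$ and $\omega'$ for their canonical bundles. For a $k$-scheme $S$, put $X=C\times S$ and $X'=C'\times S$, and let $F:X\to X'$ be the relative Frobenius.

Let $G$ be a connected reductive group such that $p$ does not divide the order of its Weyl group $W$. Let $\chi:\mathfrak g\to\mathfrak c=\operatorname{Spec}k[\mathfrak g]^G$ be the adjoint quotient. The Hitchin base $B'$ is the affine space of sections over $C'$ of the twist $\mathfrak c_{\omega'}$. A point $b\in B'(S)$ determines the regular centralizer $J_b$, a smooth commutative affine group scheme over $X'$. It also determines a tautological section $\tau_b\in\Gamma(X',\operatorname{Lie}J_b\otimes\omega')$. Both are recalled in §2.3.

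We consider four stacks.

- $\mathrm{Loc}$ classifies $G$-torsors with connection on $C$.
- $\mathrm{Higgs}'\to B'$ classifies pairs $(E',\phi')$, where $E'$ is a $G$-torsor on $C'$ and $\phi'$ is a section of $\operatorname{ad}(E')\otimes\omega'$.
- $\mathscr P'\to B'$ classifies $J_b$-torsors on $C'$. It acts on $\mathrm{Higgs}'$ by twisting.
- $\mathscr H\to B'$ classifies $F^*J_b$-torsors on $C$ with a connection of $p$-curvature $F^*\tau_b$.

**Theorem A** (Chen–Zhu [CZ, Proposition 3.1, Theorems 1.1 and 1.2]).

1. *If $\Psi$ is the $p$-curvature of an object of $\mathrm{Loc}(S)$, then $\chi(\Psi)=F^*b$ for a unique $b\in B'(S)$. This defines a morphism $\mathrm{Loc}\to B'$.*
2. *The stack $\mathscr H$ is algebraic, it is smooth and surjective over $B'$, and it is a $\mathscr P'$-torsor.*
3. *The rule $(P,(E',\phi'))\mapsto P\times^{F^*J_b}F^*E'$ induces a $\mathscr P'$-equivariant isomorphism of stacks over $B'$,*
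$$\mathfrak C:\mathscr H\times^{\mathscr P'}\mathrm{Higgs}'\xrightarrow{\ \sim\ }\mathrm{Loc}.$$

*In particular, $\mathrm{Loc}$ and $\mathrm{Higgs}'$ are isomorphic étale locally on $B'$.*

### 1.2. Earlier work

Ogus and Vologodsky [OV] constructed a correspondence for nilpotent objects. For $\mathrm{GL}_n$, the morphism in part 1 is due to Laszlo and Pauly [LP]. The étale local isomorphism for $\mathrm{GL}_n$ was proved by Bezrukavnikov and Braverman [BB] over the locus of smooth spectral curves, and by Groechenig [G] over the whole base. These proofs split the Azumaya algebra of differential operators on spectral curves. See [dCGZ] and [Ba] for later treatments of vector bundles.

For general $G$, the only proof I know is that of [CZ]. There are now logarithmic versions [LS, dCZ] and a semistable refinement [HZ]. The latter quotes [CZ, §3.4] for the main difficulty, which is the surjectivity of $\mathscr H\to B'$.

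Chen and Zhu prove this surjectivity in four stages.

1. They construct a four-term exact sequence of étale sheaves, and identify a fibre of $\mathscr H$ with the splittings of the resulting gerbe.
2. They lift the class of this gerbe to $H^2(C',J_b^0)$.
3. They show that the unipotent quotient of $J_b^0$ over the function field is split. This uses a Jordan decomposition over the algebraic closure, descent of a $\mathbb G_m$-action, and the structure theory of wound unipotent groups.
4. They deduce $H^2(C',J_b^0)=0$ from the Galois cohomology of fields of dimension one and a Leray spectral sequence.

They treat smoothness separately, using the conjugate spectral sequence.

### 1.3. What is new

We replace all of this by a direct proof of a more general statement.

**Theorem B.** *Let $S$ be of finite type over $k$. Let $A$ be any smooth commutative affine group scheme over $X'$, and let $\psi\in\Gamma(X',\operatorname{Lie}A\otimes\omega')$. Let $\mathscr H(A,\psi)$ be the $S$-stack of $F^*A$-torsors with a connection of $p$-curvature $F^*\psi$. Then $\mathscr H(A,\psi)$ is algebraic, and it is smooth and surjective over $S$.*

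Smoothness comes from the congruence $(p-1)!\equiv-1 \pmod p$. Surjectivity follows by applying smoothness to the family $t\psi$ and writing $1=t+(1-t)$. The proof uses no gerbes, Azumaya algebras, spectral sequences, Galois cohomology or structure theory of $A$.

The rest of Theorem A follows from a single twisting formula, which handles $\mathfrak C$ and its inverse together. No result of [CZ] is assumed. Beyond basic facts about torsors and smooth morphisms, we use Cartier descent, the algebraicity of stacks of torsors, and the existence of the regular centralizer. These are stated in §2, and all three are also inputs to [CZ].

**Credit for ideas.** The stack $\mathscr H$, the morphism $\mathfrak C$, and the idea of inverting $\mathfrak C$ by the opposite twist are due to Chen and Zhu. The principle that a smooth homomorphism to a connected group is surjective is classical. It is applied to the $p$-curvature of line bundles in [OV, §4.3]; see also [Ha, Proposition 5.1.4]. Chen and Zhu use it for a local statement [CZ, Proposition A.7]. They also have a smoothness statement for the global $p$-curvature map [CZ, Lemma 3.7], but do not deduce surjectivity from it. The main observation of this paper is that one can. For the triples used in §5, compare [LS] and the conjugate moduli stack of [LL].

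## 2. Definitions and standard inputs

### 2.1. Connections

A *coordinate* on an open set $U\subset C$ is a function $z$ such that $dz$ vanishes nowhere. It gives a coordinate $z'$ on $U'$ with $F^*z'=z^p$. The derivation $\partial=d/dz$ on $U\times S$ satisfies $\partial^p=0$, and its kernel is $\mathcal O_{X'}$. In local computations we trivialize $\omega'$ by $dz'$.

Let $H$ be a smooth affine group scheme over $X'$. An *$H$-local system* is a right $F^*H$-torsor $E\to X$ with a connection relative to $S$. To make this explicit, view $E$ as an $X'$-scheme with an action of $H$. In a coordinate, a connection is an $H$-invariant vector field $D$ on $E/X'$ that lifts $\partial$. This is the definition of [CZ, §A.2]; flatness is automatic on a curve. The connections on $E$ are the sections of an affine bundle under $\operatorname{ad}(E)\otimes\omega$.

A section of $\operatorname{ad}(E)$ is an equivariant map $u:E\to\operatorname{Lie}H$. We identify it with the invariant vertical vector field $e\mapsto e\cdot u(e)$. Since $D$ commutes with the vector fields generated by sections of $\operatorname{Lie}H$, the bracket $[D,u]$ corresponds to the derivative $Du$. We call $u$, or $u\otimes dz'$, *horizontal* if $Du=0$.

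The $p$-th power of a derivation is a derivation, and $\partial^p=0$. So $D^p$ is an invariant vertical vector field. The *$p$-curvature* is
$$\Psi_E=D^p\otimes dz'\in\Gamma(X,\operatorname{ad}(E)\otimes F^*\omega').$$
It is independent of the coordinate [K, Proposition 5.2]. It is horizontal because $[D,D^p]=0$.

If $H$ is commutative, then $\operatorname{ad}(E)=F^*\operatorname{Lie}H$, and its horizontal sections are the sections of $\operatorname{Lie}H$. In this case we regard $\Psi_E$ as a section of $\operatorname{Lie}H\otimes\omega'$ on $X'$.

### 2.2. Two general facts

**Cartier descent** [K, Theorem 5.1]. *The functor $F^*$ is an equivalence from quasi-coherent sheaves on $X'$ to quasi-coherent sheaves on $X$ with a connection of $p$-curvature zero.*

This equivalence respects tensor products, so it applies to relatively affine schemes with an $H$-action. Being a torsor can be checked after the faithfully flat base change $F$. Hence $F^*$ identifies $H$-torsors $E'$ on $X'$ with $H$-local systems of $p$-curvature zero. It identifies sections of $\operatorname{ad}(E')\otimes\omega'$ with horizontal sections of the pullback.

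**Algebraicity** (a special case of [HR, Theorem 1.3]). *Let $\mathcal Y\to X$ be either an affine morphism of finite presentation or the classifying stack of a smooth affine group scheme. Then the $S$-stack of sections of $\mathcal Y$ is algebraic and locally of finite presentation over $S$.*

For Theorem A, the only stacks of torsors to which we apply this are base changes of Ngô's Picard stack for the line bundle $F^*\omega'$.

### 2.3. The regular centralizer

Let $I\subset G\times\mathfrak g$ be the group scheme of centralizers. The complement of the regular locus $\mathfrak g^{\rm reg}\subset\mathfrak g$ has codimension at least two. The following construction is already needed to state Theorem A; see [DG], [N1, §3] and [N2, §2.1].

*There is a $\mathbb G_m$-equivariant smooth commutative affine group scheme $J$ over $\mathfrak c$, with a $G\times\mathbb G_m$-equivariant homomorphism $a:\chi^*J\to I$ that is an isomorphism over $\mathfrak g^{\rm reg}$.*

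Thus each scheme-valued point $x$ of $\mathfrak g$ gives a homomorphism $a_x:J_{\chi(x)}\to G$, and
$$\operatorname{Ad}(a_x(j))\,x=x,\qquad a_{\operatorname{Ad}(g)x}(j)=g\,a_x(j)\,g^{-1},\qquad a_{tx}(t\cdot j)=a_x(j).\tag{1}$$

Since $x\in\operatorname{Lie}I_x$, the rule $x\mapsto(da_x)^{-1}(x)$ is a $G$-invariant section of the vector bundle $\chi^*\operatorname{Lie}J$ over $\mathfrak g^{\rm reg}$. By the codimension bound it extends to $\mathfrak g$. Being invariant, it is the pullback of a section $\tau$ of $\operatorname{Lie}J$ on $\mathfrak c=\operatorname{Spec}k[\mathfrak g]^G$. By density,
$$da_x\bigl(\tau(\chi(x))\bigr)=x\qquad\text{on all of }\mathfrak g.\tag{2}$$

The last identity in (1) shows that $\tau$ is homogeneous of weight one. So we may twist $(J,\tau)$ by $\omega'$ and pull back along $b\in B'(S)$. This gives $J_b$ and $\tau_b\in\Gamma(X',\operatorname{Lie}J_b\otimes\omega')$.

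## 3. Twisting adds $p$-curvatures

Let $A$ be a smooth commutative affine group scheme over $X'$, with Lie algebra $\mathfrak a$. Let $E$ be an $H$-local system. Suppose that $A$ acts on $E$ by automorphisms of the torsor, and that the connection is $A$-invariant. The derivative of the action sends a section $v$ of $\mathfrak a$ to a section $\rho(v)$ of $\operatorname{ad}(E)$.

For an $A$-local system $P$, form the $F^*H$-torsor
$$P*E=(P\times_XE)/A,\qquad [qj,e]=[q,je].$$

**Lemma 1.** *The torsor $P*E$ has a natural connection. If $P$ has $p$-curvature $\psi$, then*
$$\Psi_{P*E}([q,e])=\Psi_E(e)+\rho(\psi)(e).\tag{3}$$

*Proof.* The vector fields $D_P$ and $D_E$ both lift $\partial$, so they define a vector field $D=(D_P,D_E)$ on $P\times_XE$. It is invariant under $A\times A\times H$, so it descends to a connection on $P*E$.

The derivations $D^p$ and $(D_P^p,D_E^p)$ agree on $\mathcal O_P$ and on $\mathcal O_E$, so they are equal. Differentiating $[qj,e]=[q,je]$ in $j$ shows that $(\psi,0)$ and $(0,\rho(\psi))$ have the same image on $P*E$. This gives (3). ∎

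Take $H=A$. Then $*$ is an associative and commutative product on $A$-local systems, and $p$-curvatures add. The unit is the trivial local system $F^*A$. The inverse $P^{-1}$ is $P$ with the action inverted, since $[q,q]$ is a horizontal trivialization of $P*P^{-1}$.

So $P*(-)$ is an equivalence from local systems of $p$-curvature $0$ to those of $p$-curvature $\psi$. Cartier descent now gives the following.

**Corollary 2.** *Let $P$ be an $A$-local system of $p$-curvature $\psi$. Then $Q\mapsto P*F^*Q$ is an equivalence from $A$-torsors on $X'$ to $A$-local systems of $p$-curvature $\psi$.* ∎

These constructions commute with base change in $S$. They apply equally with $C$ replaced by an open subset.

## 4. Proof of Theorem B

### Step 1. Algebraicity

By §2.2, the stack of $F^*A$-torsors is algebraic and locally of finite type over $S$. The connections on a given torsor are the sections of an affine bundle, so the same holds for the stack of $A$-local systems. The equation $\Psi=\psi$ is the vanishing of a section of a vector bundle on a flat projective family of curves, which is a closed condition on the base. Hence $\mathscr H(A,\psi)$ is algebraic and locally of finite type over $S$.

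### Step 2. Smoothness

We check the infinitesimal lifting criterion. Take a morphism $\operatorname{Spec}R\to S$, an ideal $N\subset R$ with $N^2=0$, and an object $P_0$ of $\mathscr H(A,\psi)$ over $R_0=R/N$.

By a *lift over* an open set $U\subset C$ we mean an $A$-local system on $U_R$ of $p$-curvature $\psi$, together with an identification of its reduction with $P_0|_U$. We must find a lift over $C$.

**(a) If $U$ is affine and has a coordinate $z$, then a lift over $U$ exists.**

Since $A$ is smooth, the obstruction to lifting the underlying torsor lies in $H^2(U_R,N\cdot F^*\mathfrak a)$. This group is zero because $U_R$ is affine. Choose a lifted torsor $P$. The connection of $P_0$ is a section over $U_{R_0}$ of an affine bundle on $U_R$, so it extends to a connection $D$ on $P$. Then
$$D^p=\psi+\delta\qquad\text{for some }\delta\in N\cdot\Gamma(U'_R,\mathfrak a).$$

We claim that $D+z^{p-1}\delta$ is the required connection. It has the same reduction as $D$.

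Regard $D$, $z$ and $\delta$ as operators on $\mathcal O_P$. The operator $\delta$ commutes with $D$ because it is horizontal, and with $z$ because it is vertical. Also $\delta^2=0$, because $N^2=0$. Therefore
$$(D+z^{p-1}\delta)^p=D^p+\Bigl(\sum_{i=0}^{p-1}D^i\,z^{p-1}\,D^{p-1-i}\Bigr)\delta .$$

In characteristic $p$ we have $\sum_i x^iy^{p-1-i}=(x-y)^{p-1}$. Apply this to left and right multiplication by $D$. The sum in parentheses becomes
$$(\operatorname{ad}D)^{p-1}(z^{p-1})=\partial^{p-1}(z^{p-1})=(p-1)!=-1 .$$
Hence $(D+z^{p-1}\delta)^p=D^p-\delta=\psi$, as claimed.

**(b) If $U$ is affine, then any two lifts over $U$ are isomorphic as lifts.**

Let $P_1$ and $P_2$ be lifts. By Corollary 2, $P_2\simeq P_1*F^*Q$ for an $A$-torsor $Q$ on $U'_R$, and isomorphisms $P_1\to P_2$ correspond to sections of $Q$. The given identification modulo $N$ is a section of $Q$ over $U'_{R_0}$. It extends to $U'_R$, because $Q$ is smooth over this affine scheme.

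**(c) Gluing.**

Cover $C$ by affine open sets $U_1,\dots,U_m$ with coordinates, and choose a lift over each by (a). Suppose that a lift over $U_1\cup\dots\cup U_{i-1}$ has been constructed. The intersection of this union with $U_i$ is open in an affine curve, so it is affine. By (b), the two lifts are isomorphic there, and we glue them. Only two open sets are involved, so there is no cocycle condition.

By induction we obtain a lift over $C$. Thus $\mathscr H(A,\psi)\to S$ is smooth.

### Step 3. Surjectivity

A smooth morphism has open image. As $S$ is of finite type over $k$, it suffices to show that the image contains every $k$-point. So we may assume that $S=\operatorname{Spec}k$.

Apply Steps 1 and 2 over the base $\mathbb A^1=\operatorname{Spec}k[t]$, to the group scheme $A\times\mathbb A^1$ and the section $t\psi$. The morphism
$$\mathscr H(A\times\mathbb A^1,\,t\psi)\longrightarrow\mathbb A^1$$
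is smooth, so its image is open. A nonempty fibre over a $k$-point is locally of finite type over $k$, so it has a $k$-point. Therefore
$$V=\{t\in k:\ \text{some $A$-local system on $C$ has $p$-curvature }t\psi\}$$
is Zariski open in $k$.

The trivial local system shows that $0\in V$, so $V$ has finite complement. Since $k$ is infinite, there is a $t$ such that both $t$ and $1-t$ lie in $V$. Choose local systems $P_t$ and $P_{1-t}$ with $p$-curvatures $t\psi$ and $(1-t)\psi$. By Lemma 1, $P_t*P_{1-t}$ has $p$-curvature $\psi$. ∎

## 5. Proof of Theorem A

We place Higgs bundles and local systems in one category. A *triple* over $S$ is a $G$-local system $(E,D)$ on $X$ together with a horizontal section $\phi$ of $\operatorname{ad}(E)\otimes F^*\omega'$.

**Lemma 3.** *Let $(E,D,\phi)$ be a triple.*

1. *There is a unique $b\in B'(S)$ with $\chi(\phi)=F^*b$.*
2. *The formula $j\cdot e=e\,a_{\phi(e)}(j)$ defines an action of $J_b$ on $E$ by automorphisms of the torsor. This action preserves $\phi$ and $D$, and $\rho(\tau_b)=\phi$.*

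*Proof.* By $\mathbb G_m$-equivariance, the constructions do not depend on a trivialization of $\omega'$, so we may work in a coordinate. Then $\phi$ is a map $E\to\mathfrak g$ with $\phi(eg)=\operatorname{Ad}(g^{-1})\phi(e)$ and $D\phi=0$.

For $f\in k[\mathfrak g]^G$, the function $f\circ\phi$ is $G$-invariant and is killed by $D$. So it is a function on $X$ killed by $\partial$, that is, a function on $X'$. This proves part 1.

The first two identities in (1) show that the formula in part 2 preserves $\phi$, defines an action, and commutes with $G$. Identity (2) says that $\rho(\tau_b)=\phi$.

It remains to show that $D$ is invariant. View $D$ as the automorphism $\sigma=1+\varepsilon D$ of $E[\varepsilon]$ over $X'[\varepsilon]$, where $\varepsilon^2=0$. It commutes with $G$, and $\phi\circ\sigma=\phi$. Hence
$$\sigma(j\cdot e)=\sigma(e)\,a_{\phi(e)}(j)=\sigma(e)\,a_{\phi(\sigma(e))}(j)=j\cdot\sigma(e).\qquad∎$$

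**Proof of part 1.** The $p$-curvature is horizontal, so Lemma 3 applies with $\phi=\Psi_E$.

**Proof of part 2.** Apply Theorem B with $S=B'$ and the universal pair $(J_b,\tau_b)$. It shows that $\mathscr H$ is algebraic, and smooth and surjective over $B'$. So $\mathscr H$ has sections étale locally on $B'$. By Corollary 2, it is a $\mathscr P'$-torsor.

**Proof of part 3.** Fix $b\in B'(S)$. For an integer $n$, let $\mathcal M_b^n$ be the groupoid of triples satisfying
$$\chi(\phi)=F^*b\qquad\text{and}\qquad\Psi_E=n\phi .$$
By Cartier descent, $F^*$ identifies $\mathrm{Higgs}'_b(S)$ with $\mathcal M_b^0$. By definition, $\mathrm{Loc}_b(S)=\mathcal M_b^1$.

Let $P$ be a $J_b$-local system of $p$-curvature $m\tau_b$, where $m$ is an integer, and let $(E,D,\phi)\in\mathcal M_b^n$. By Lemma 3 we can form the local system $P*E$ and set $\phi([q,e])=\phi(e)$. This section is horizontal and lies over $b$. By (3),
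$$\Psi_{P*E}=n\phi+\rho(m\tau_b)=(n+m)\phi .$$
So twisting by $P$ is a functor
$$P*(-):\mathcal M_b^n\longrightarrow\mathcal M_b^{n+m}.\tag{4}$$

The action of $J_b$ that Lemma 3 attaches to the new triple is $j\cdot[q,e]=[q,j\cdot e]$. Rebracketing therefore gives canonical, coherent isomorphisms of triples $P_1*(P_2*E)\simeq(P_1*P_2)*E$. In particular, (4) is an equivalence, with inverse $P^{-1}*(-)$.

First take $P=F^*Q$ for a $J_b$-torsor $Q$, so that $m=0$. Then (4) gives the actions of $\mathscr P'$ on $\mathrm{Higgs}'$ and on $\mathrm{Loc}$. The first is the usual action, which is defined by the formula of Lemma 3 on $X'$.

Next take $P\in\mathscr H_b(S)$, so that $m=1$. Then (4) gives a morphism over $B'$,
$$\mathscr H\times_{B'}\mathrm{Higgs}'\longrightarrow\mathrm{Loc},\qquad(P,y)\longmapsto P*F^*y .$$
We have canonical isomorphisms
$$(P*F^*Q)*F^*y\ \simeq\ P*F^*(Q\cdot y)\ \simeq\ F^*Q*(P*F^*y).$$
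So this morphism descends to the contracted product and is $\mathscr P'$-equivariant. The result is the morphism $\mathfrak C$ of the statement.

Whether $\mathfrak C$ is an isomorphism can be checked étale locally on $B'$. By part 2, we may therefore assume that $\mathscr H$ has a section $P$. Then $y\mapsto(P,y)$ identifies $\mathrm{Higgs}'$ with $\mathscr H\times^{\mathscr P'}\mathrm{Higgs}'$. Over every test scheme, $\mathfrak C$ becomes the functor $P*(-):\mathcal M_b^0\to\mathcal M_b^1$, which is an equivalence. ∎

## 6. Remarks on the hypotheses

**The genus.** Chen and Zhu assume that the genus is at least two, and remark that this should not be essential. The proof above makes no use of the genus.

**The characteristic.** The hypothesis $p\nmid|W|$ was used only to obtain $(J,a,\tau)$ as in §2.3. For $\mathrm{GL}_n$ such data exist for every $p$. Over a monic polynomial $c$ of degree $n$, take
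$$J_c=(\mathcal O[T]/c(T))^\times,\qquad a_x(f)=f(x),\qquad\tau=T,$$
with $\mathbb G_m$ acting by $f(T)\mapsto f(T/t)$. So the same proof gives Groechenig's étale local isomorphism in every characteristic, without the Azumaya property or Tsen's theorem.

**The curve.** In the proof of Theorem B, projectivity enters through Step 1. Dimension one enters through Step 2, where flatness is automatic and there is no obstruction to gluing. In higher dimension, the surjectivity in Theorem B can fail already for $A=\mathbb G_m$; see [Z].
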